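# Dark windows in the resonance fluorescence of doubly dressed artificial atoms at arbitrary temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum dot dressed by two mutually incoherent resonant lasers emits a central line and two sidebands, separated by dark windows. Polaron calculations at fixed drive predict that these windows survive up to about 30 K. We treat the same model without any weak-coupling, polaron or Markov approximation for the phonons, and prove that it has no temperature ceiling once the drive is allowed to grow. For the dot considered earlier, less than 3% of the photons fall outside the central line and the sidebands at 77 K and at 300 K, if the lower band edge lies at 3.9 meV and 5.8 meV, respectively. As $T\to\infty$, the windows become perfectly dark at nonvanishing photon flux if and only if the Rabi frequency grows faster than $T^{1/4}$. The band edges then remain sharp, at temperature-independent positions.

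## I. Introduction

A resonantly driven quantum dot (QD) emits the Mollow triplet of a two-level atom [1]. A second laser of the same frequency, incoherent with the first, opens the side peaks into bands of adjustable width. This was predicted by Freedhoff and Ficek [2] and observed in a QD by He et al. [3]. The alternation of bright bands and dark windows makes the system a tunable frequency selector.

Phonons reduce the Rabi splitting and broaden the lines [4,5]. Macias-Pinilla and Ramírez [6] inserted both effects into the doubly dressed spectrum. For a Rabi frequency of $2\pi\times5$ GHz, they found that the windows persist up to about 30 K and are lost above 45 K.

Later work on two-laser driving at 4.2 K could reduce the phonons to a dephasing rate [7]. For one laser, non-Markovian spectra can now be computed [8–10]. In particular, Toivonen and Luoma reach 100 K at fixed drive and find that the visibility falls with temperature and coupling [8].

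It is also known that a Rabi frequency above the phonon cutoff suppresses damping, as predicted in Ref. [11] and observed with pulses [12,13]. Rigorous decoupling estimates exist [14,15], but they concern the state of the emitter rather than its stationary spectrum. To our knowledge, no earlier work bounds the light in the windows for hot, strongly coupled phonons, or determines how the drive must grow with temperature.

In this work we obtain three results, all valid at any exciton-phonon coupling:

1. An explicit bound on the light emitted away from the ideal spectrum at every temperature.
2. A proof that the windows are dark even when the thermal linewidth far exceeds the Rabi frequency, together with the form of the band edges.
3. A proof that the resulting $T^{1/4}$ law is optimal.

Section II introduces the model. Section III derives the estimates that replace the master equation, and Sec. IV applies them to the spectrum. Section V gives the conclusions and limitations.

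## II. Doubly dressed two-level system

We set $\hbar=k_B=1$. The lasers have Rabi frequencies $R_A$ and $R_B=\alpha R_A$, with $0<\alpha<1$; these are $2\Omega$ and $2G$ in Ref. [6]. At large photon numbers they act as classical fields with a static, uniformly distributed relative phase $\varphi$. The total Rabi frequency is

$$R=|R_A+R_Be^{i\varphi}|\in[R_-,R_+],\qquad R_\pm=(1\pm\alpha)R_A .$$

In the rotating frame, with $n=\sigma_+\sigma_-$,

$$H=\delta\,n+\frac R2\sigma_x+nF+\sum_k\omega_kd_k^\dagger d_k,\qquad F=\sum_k\eta_k(d_k+d_k^\dagger).\tag{1}$$

The spectral density is $J(\omega)=\eta\,\omega^3e^{-\omega^2/\omega_c^2}$, with any $\eta,\omega_c>0$. The lasers are tuned to the zero-phonon line, so $\delta=\int_0^\infty J(\omega)\,d\omega/\omega$. Radiative decay at rate $\Gamma=2\gamma>0$ is due to a flat vacuum reservoir. Initially the phonons are thermal and the emitter is in any state.

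Let $\Psi$ be a purification of the initial state. We use the same symbol for a Heisenberg operator $X(t)$ and for the vector $X(t)\Psi$. For any $2\times2$ matrix $X$, the quantum Langevin equation [16] reads

$$\dot X=\frac i2[R\sigma_x+h\sigma_z,X]+\Gamma\mathcal LX+\sqrt\Gamma\,[X,\sigma_-]\beta^\dagger .\tag{2}$$

Here $\mathcal LX=\sigma_+X\sigma_--\{n,X\}/2$. The operator $h(t)=\delta+F(t)$ commutes with the emitter operators at the same time. The white noise $\beta^\dagger$ has zero mean and obeys the Itô isometry

$$\Big\|\int Z\beta^\dagger\,ds\Big\|^2=\int\|Z\|^2ds$$

for any $Z(s)$ that depends only on the past. The term containing $\beta$ is absent because it annihilates $\Psi$. With $p=\partial_t+\gamma$, Eq. (2) gives

$$\begin{aligned}
p\sigma_-&=-ih\sigma_-+\tfrac i2R\sigma_z,\\
p\sigma_x&=-h\sigma_y+\sqrt\Gamma\sigma_z\beta^\dagger,\\
p\sigma_y&=h\sigma_x-R\sigma_z-i\sqrt\Gamma\sigma_z\beta^\dagger,\\
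p\sigma_z&=R\sigma_y-\gamma(\sigma_z+2)-2\sqrt\Gamma\sigma_-\beta^\dagger .
\end{aligned}\tag{3}$$

An overline denotes the long-time average, together with the average over $\varphi$ and any other classical variable. The spectrum $\mu$ is the positive measure defined by

$$\overline{\langle\sigma_+(t)\sigma_-(t+\tau)\rangle}=\int e^{-i\omega\tau}d\mu(\omega),$$

with $\omega$ measured from the laser frequency. It includes elastic scattering and phonon sidebands. The total photon flux is $\Gamma\bar n$, where $\bar n=\mu(\mathbb R)$. We do not assume a unique steady state: the bounds hold for every subsequential limit of the time average.

Write $\|y\|_{\rm av}^2=\overline{\|y\|^2}$. For a filter $w$ with transfer function $\hat w(\omega)=\int w(s)e^{-i\omega s}ds$,

$$\Big\|\int w(s)\sigma_-(t+s)\,ds\Big\|_{\rm av}^2=\int|\hat w|^2d\mu .\tag{4}$$

Without phonons and for $R_-\gg\Gamma$, the spectrum has weight $1/4$ at $\omega=0$ and weight $1/8$ at each of $\pm R(\varphi)$ [1,2]. We accordingly define the bands and the dark windows as

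$$\mathcal B=\{R_-\le|\omega|\le R_+\},\qquad \mathcal D=\{R_-/3\le|\omega|\le2R_-/3\}.$$

## III. Thermal effects

### A. The phonon field in the driven state

The drive takes the phonons out of equilibrium. Their field nevertheless stays under control at all times, because its source is bounded.

Define

$$K(t)=\int_0^\infty J(\omega)\sin\omega t\,d\omega,\qquad b_0=\int_0^\infty|K|\,dt,\qquad b_1=\int_0^\infty|\dot K|\,dt .$$

Integrating $\dot d_k=-i\omega_kd_k-i\eta_kn$ and using $\int_0^\infty K\,dt=\delta$, we find

$$h(t)=F_0(t)+\int_t^\infty K(s)\,ds-\int_0^tK(t-s)\sigma_z(s)\,ds,\tag{5}$$

where $F_0$ is the free field. The last two terms together have operator norm at most $b_0$. Since $K(0)=0$ and $|K(t)|\le\int_t^\infty|\dot K|$, their derivative has norm at most $b_1$.

With $\lambda_j^2=\int_0^\infty J\omega^{2j}\coth(\omega/2T)\,d\omega$, we obtain for all $t$ and $R$

$$\begin{aligned}
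\|h\Psi\|&\le m_0\equiv\lambda_0+b_0,\\
\|\dot h\Psi\|&\le m_1\equiv\lambda_1+b_1,\\
\|h^2\Psi\|&\le m_2\equiv\sqrt3\lambda_0^2+2\lambda_0b_0+b_0^2 .
\end{aligned}\tag{6}$$

The first two bounds are immediate. For the third, fix $t$ and let $h_r$ be the right side of Eq. (5) with its last integral stopped at $s=r$. Up to a c-number, $h_r$ is linear in $d_k(r)$ and $d_k^\dagger(r)$, so it commutes with $\sigma_z(r)$. Therefore

$$\partial_rh_r^2=-2K(t-r)\sigma_z(r)h_r .$$

Moreover, $\|h_r\Psi\|\le\lambda_0+b(r)$, where $b(r)=\int_{t-r}^\infty|K|$. Start from $\|F_0^2\Psi\|=\sqrt3\lambda_0^2$ and integrate over $r$. This gives $\|h_r^2\Psi\|\le\sqrt3\lambda_0^2+2\lambda_0b(r)+b(r)^2$, and $r=t$ proves the claim.

We also use a standard representation of temperature [8,17]. A thermal state is a Gaussian mixture of coherent states. It is therefore equivalent to the phonon vacuum with a classical stationary Gaussian process $\xi(t)$ added to $F_0$. The $j$-th derivative of $\xi$ has variance

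$$\Delta_j^2=2\int_0^\infty\frac{J(\omega)\,\omega^{2j}}{e^{\omega/T}-1}\,d\omega\le2T\int_0^\infty J\omega^{2j-1}d\omega ,\tag{7}$$

with asymptotic equality as $T\to\infty$. We write $\Delta=\Delta_0$. For each realization of $\xi$, Eq. (5) gives

$$h=\xi+Q,\qquad\|Q\Psi\|\le q\equiv\Big(\int_0^\infty J\,d\omega\Big)^{1/2}+b_0 .\tag{8}$$

The bound on the quantum remainder $Q$ is independent of temperature, drive and time.

### B. Exact equations for the central line and the sidebands

At fixed $\varphi$, split the dipole as $\sigma_-=V+U$, with

$$V=\frac{\sigma_x}2+\frac{h\sigma_z}{2R},\qquad U=-\frac{i\sigma_y}2-\frac{h\sigma_z}{2R}.$$

In $pV$, the terms $\pm h\sigma_y/2$ from Eq. (3) cancel. This leaves

$$pV=\frac{f_2}{2R}+\sqrt\Gamma\Big(\frac{\sigma_z}2-\frac{h\sigma_-}R\Big)\beta^\dagger,\qquad f_2=\dot h\sigma_z-\gamma h(\sigma_z+2).\tag{9}$$

Applying $p$ to the first line of Eq. (3) gives

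$$(p^2+R^2)\sigma_-=R^2V+f_1-iR\sqrt\Gamma\sigma_-\beta^\dagger,\qquad f_1=-(h^2+i\dot h)\sigma_--\tfrac i2\gamma R(\sigma_z+2).$$

Hence

$$(p^2+R^2)U=f_1-iR\sqrt\Gamma\sigma_-\beta^\dagger-p\,(pV).\tag{10}$$

By Eq. (6), $\|f_1\|\le m_1+m_2+\tfrac32\gamma R$ and $\|f_2\|\le m_1+3\gamma m_0$. The coefficient of $\sqrt\Gamma\beta^\dagger$ in Eq. (9) has norm at most $\kappa=\tfrac12+m_0/R$.

We now pass to frequency, where $p=\gamma-i\omega$. Let $P_{\mathcal S}$ be the ideal filter onto a set of frequencies $\mathcal S$. By the Itô isometry, $Z\beta^\dagger$ has the flat spectrum $\|Z\|_{\rm av}^2/2\pi$. Choose a margin $0<\ell\le R/3$.

On $\{|\omega|\ge\ell\}$ we have $|p|\ge\ell$ and $\int d\omega/(2\pi|p|^2)\le1/\pi\ell$. Equation (9) then gives

$$\|P_{|\omega|\ge\ell}V\|_{\rm av}\le\varepsilon_V\equiv\frac{m_1+3\gamma m_0}{2R\ell}+\kappa\sqrt{\frac\Gamma{\pi\ell}} .\tag{11}$$

On $\mathcal Z=\{\,\big||\omega|-R\big|\ge\ell\,\}$ we have

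$$|p^2+R^2|\ge\ell(2R-\ell)\ge\frac{5R\ell}3,\qquad\Big|\frac p{p^2+R^2}\Big|\le\frac12\Big(\frac1\ell+\frac1R\Big)\le\frac2{3\ell}.$$

The total noise coefficient in Eq. (10) has squared norm at most $\Gamma(R+\kappa|p|)^2\le\Gamma(1+\kappa^2)(R^2+|p|^2)$. Furthermore,

$$\int_{\mathcal Z}\frac{R^2+|p|^2}{|p^2+R^2|^2}\frac{d\omega}{2\pi}=\frac12\sum_\pm\int_{\mathcal Z}\frac{d\omega}{2\pi|p\pm iR|^2}\le\frac1{\pi\ell}.$$

Therefore

$$\|P_{\mathcal Z}U\|_{\rm av}\le\varepsilon_U\equiv\frac{3(m_1+m_2)}{5R\ell}+\frac{9\gamma}{10\ell}+\frac{m_1+3\gamma m_0}{3R\ell}+\sqrt{\frac{(1+\kappa^2)\Gamma}{\pi\ell}} .\tag{12}$$

Both $\varepsilon_V$ and $\varepsilon_U$ decrease with $R$.

### C. The filtered dipole at large thermal linewidth

Equations (11) and (12) are useful when $R\gg\Delta$. To go beyond that regime, we compare the emitter with a classically detuned one, only for the duration of the filter.

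Fix $\varphi$, the realization $\xi$ and a time $t$. Choose a reference detuning $\xi_0(r)$ and set $H_0(r)=[R\sigma_x+\xi_0(r)\sigma_z]/2$. Let $u(s,r)$ be its propagator, and put $\sigma_-^0(s,r)=u^\dagger\sigma_-u$. Define the matrices

$$A=\int w(s)\sigma^0_-(s,0)\,ds,\qquad
M(r)=\begin{cases}\ \ \int_r^\infty w(s)\sigma_-^0(s,r)\,ds,&r>0,\\[2pt]-\int_{-\infty}^rw(s)\sigma_-^0(s,r)\,ds,&r<0.\end{cases}$$

Then $\partial_rM+i[H_0,M]=-w\sigma_-$ for $r\neq0$, and $M$ jumps by $A$ at $r=0$.

Evolve $M(r)$ to time $t+r$ with Eq. (2), and integrate its total derivative over $r$. The difference between the filtered dipole and $A(t)$ is the integral of

$$\tfrac i2(Q+\xi-\xi_0)[\sigma_z,M]+\Gamma\mathcal LM+\sqrt\Gamma[M,\sigma_-]\beta^\dagger .$$

Equation (8) and the Itô isometry yield

$$\Big\|\int w\,\sigma_-(t+s)\,ds-A(t)\Big\|\le\int\|M\|\big(q+2\Gamma+|\xi(t+r)-\xi_0(r)|\big)dr+2\Big(\Gamma\!\int\|M\|^2dr\Big)^{1/2}.\tag{13}$$

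Here $\|M\|$ is the matrix norm. Boundary terms from the initial time vanish in the long-time average.

From now on, $\hat w(\omega)=W(\omega/R_A)$, with $W$ smooth and compactly supported. The symbols $C$ and $c$ denote positive constants that depend only on $\alpha$ and $W$. Since $w$ decays rapidly, $\|M(r)\|\le C(1+R_A|r|)^{-4}$ for any $\xi_0$.

First take the frozen detuning $\xi_0=\xi(t)$. Write

$$E=\sqrt{R^2+\xi^2},\qquad\sin\theta=R/E,\qquad\cos\theta=\xi/E .$$

The dressed Pauli matrices are $\tau_3=\sigma_x\sin\theta+\sigma_z\cos\theta$, $\tau_1=\sigma_x\cos\theta-\sigma_z\sin\theta$ and $\tau_\pm=(\tau_1\pm i\sigma_y)/2$. In terms of them,

$$\sigma_-^0(s,0)=\frac{\sin\theta}2\tau_3+\frac{1+\cos\theta}2\tau_-e^{-iEs}-\frac{1-\cos\theta}2\tau_+e^{iEs}.\tag{14}$$

The first term has norm $R/2E$. One integration by parts gains a factor $R_A/E$ in the other two. Thus

$$\|M(r)\|\le C\,(R_A/E)\,(1+R_A|r|)^{-4}.$$

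Let $\mathbb E$ be the average over $\varphi$ and $\xi$, and put $N=R_A/(R_A+\Delta)$. The density of $\xi$ is at most $1/(\sqrt{2\pi}\Delta)$, so $\mathbb E(R_A/E)^2\le CN$.

For the increment, Gaussian regression gives $\xi(t+r)-\xi(t)=-k(r)\xi(t)+\zeta$. The variable $\zeta$ is independent of $\xi(t)$ and has variance at most $\Delta_1^2r^2$, while

$$0\le k(r)\le\min\big(2,\Delta_1^2r^2/2\Delta^2\big)\le\Delta_1|r|/\Delta .$$

In addition, $\mathbb E[R_A^2\xi^2/(E^2\Delta^2)]\le\min(R_A^2/\Delta^2,R_A^2/R_-^2)\le CN$. It follows that

$$\mathbb E\big[(R_A/E)^2|\xi(t+r)-\xi(t)|^2\big]\le CN\Delta_1^2r^2 .$$

Applying Minkowski's inequality to Eq. (13), we arrive at

$$\Big\|\int w\,\sigma_-(t+s)\,ds-A(t)\Big\|_{\rm av}\le C\sqrt N\,\chi,\qquad\chi\equiv\frac{\Delta_1}{R_A^2}+\frac{q+\Gamma}{R_A}+\sqrt{\frac\Gamma{R_A}} .\tag{15}$$

Temperature enters $\chi$ only through the Landau–Zener ratio $\Delta_1/R_A^2$. The ratio $\Delta/R_A$ may be arbitrarily large.

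## IV. Results

### A. Explicit bounds at any temperature

For $0<\ell\le R_-/3$, divide the frequency axis into three parts:

- the central line, $\mathcal C_\ell=\{|\omega|<\ell\}$;
- the enlarged bands, $\mathcal B_\ell=\{R_--\ell<|\omega|<R_++\ell\}$;
- the remainder $\mathcal O_\ell$, which contains the windows $\mathcal D$.

**Result 1.** *Evaluate Eqs. (11) and (12) at $R=R_-$. For all $T$, $\eta$ and $\alpha$,*

$$\mu(\mathcal O_\ell)\le(\varepsilon_U+\varepsilon_V)^2,\qquad|2\bar n-1|\le\frac{m_0+\gamma}{R_-}.\tag{16}$$

*If $m_0<R_-$ and the radicands are positive, then also*

$$\sqrt{\mu(\mathcal C_\ell)}\ge\sqrt{\tfrac14-\varepsilon_V^2}-\varepsilon_U,\qquad\sqrt{\mu(\mathcal B_\ell)}\ge\sqrt{\tfrac14\Big(1-\frac{m_0}{R_-}\Big)^2-\varepsilon_U^2}-\varepsilon_V .\tag{17}$$

*Proof.* For every $\varphi$, the set $\mathcal O_\ell$ lies in both $\mathcal Z$ and $\{|\omega|\ge\ell\}$. This gives the first bound. The second follows from the time average of the $\sigma_y$ line of Eq. (3).

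Next, $V^2=(R^2+h^2)/4R^2$, so $\|V\Psi\|\ge1/2$. By the triangle inequality, $\|U\Psi\|\ge(1-m_0/R)/2$. The part of $V$ outside $\mathcal C_\ell$ has norm at most $\varepsilon_V$, and the part of $U$ outside $\mathcal B_\ell$ has norm at most $\varepsilon_U$. Since $\mathcal C_\ell$ and $\mathcal B_\ell$ are disjoint, Eq. (17) follows. ∎

We now insert the parameters of Ref. [6]: $\eta=2.535\times10^{-7}\,\mathrm{ns}^2$, $\omega_c=493.33\,\mathrm{ns}^{-1}$ and $\Gamma=2.35\,\mathrm{ns}^{-1}$. In units where $\omega_c=1$, we have $\eta<0.0617$, $\Gamma\simeq0.004764$, and 1 K corresponds to $0.26538$. The kernel is

$$K(t)=\frac{\sqrt\pi}{16}\eta\,(6t-t^3)e^{-t^2/4}.$$

Its zero at $t^2=6$ gives $b_0<0.052$, and its extrema at $t^2=6\pm\sqrt{24}$ give $b_1<0.068$. From $\coth x\le1+1/x$,

$$\lambda_0^2\le\eta\Big(\frac{\sqrt\pi}2T+\frac12\Big),\qquad\lambda_1^2\le\eta\Big(\frac{3\sqrt\pi}4T+1\Big).$$

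Substitution with $\ell=R_-/3$ gives the following table. The entries are rounded conservatively, and each column also holds at all lower temperatures.

| | 77 K | 300 K |
|---|---|---|
| Lower band edge $R_-$ | $12\,\omega_c$ (3.9 meV) | $18\,\omega_c$ (5.8 meV) |
| $m_0,\ m_1,\ m_2$ | 1.124, 1.387, 2.103 | 2.146, 2.636, 7.815 |
| $\varepsilon_V,\ \varepsilon_U$ | 0.027, 0.077 | 0.023, 0.086 |
| Photons in $\mathcal O_\ell$ | ≤ 2.4% | ≤ 2.7% |
| Photons in $\mathcal C_\ell$ | ≥ 32% | ≥ 30% |
| Photons in $\mathcal B_\ell$ | ≥ 32% | ≥ 29% |

For comparison, the drive of Ref. [6] has $R_-=6\pi\,\mathrm{ns}^{-1}$. Even without phonons, its central Lorentzian alone places a fraction

$$\frac1\pi\Big[\arctan\frac{3\Gamma}{2R_-}-\arctan\frac{3\Gamma}{4R_-}\Big]=2.9\%$$

of the photons in $\mathcal D$. At the stronger drive, the windows therefore receive a smaller share of the light at room temperature than they do in Ref. [6] at zero temperature.

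### B. Protection of the windows and band edges

Result 1 requires $R_A\gg\Delta\propto T^{1/2}$. Much less is needed, because a slow detuning can only increase the splitting $E$. This one-sidedness is familiar for static noise [18]. Equation (15) shows that it persists for the dynamical quantum bath.

**Result 2.** *There are constants $C,c,\chi_0>0$, depending only on $\alpha$, such that for all $T$, $\eta$, $\omega_c$ and $\Gamma$ with $\chi\le\chi_0$,*

$$cN\le\mu(\mathcal B)\le CN,\qquad\frac{\mu(\mathcal D)}{\mu(\mathcal B)}\le C\chi^2 .\tag{18}$$

*Proof.* Take $W$ real, even and zero near the origin. By Eq. (14) and $\tau_\pm^2=0$,

$$A^\dagger A=W(E/R_A)^2\Big[\frac{(1+\cos\theta)^2}4\tau_+\tau_-+\frac{(1-\cos\theta)^2}4\tau_-\tau_+\Big].$$

The projectors $\tau_+\tau_-$ and $\tau_-\tau_+$ sum to one. Whatever the dressed populations are, Eqs. (4) and (15) therefore give

$$\sqrt{I_-}-C\sqrt N\chi\le\Big(\int|\hat w|^2d\mu\Big)^{1/2}\le\sqrt{I_+}+C\sqrt N\chi,\tag{19}$$

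where $I_\pm=\mathbb E\big[W(E/R_A)^2(1\pm|\cos\theta|)^2/4\big]$. We apply this with three filters.

First, let $\hat w=1$ on $\mathcal D$, with support in $0<|\omega|<R_-$. Since $E\ge R_-$, we have $I_+=0$, and so $\mu(\mathcal D)\le CN\chi^2$.

Second, let $\hat w=1$ on $\mathcal B$. Then $I_+\le CN$, so for any $\chi$

$$\mu(\mathcal B)\le CN(1+\chi)^2.\tag{20}$$

Third, let $0\le\hat w\le1$ be supported in $\mathcal B$ and equal to one on the middle half of each band. Consider the event that both $|R-R_A|$ and $|\xi|$ are at most $\alpha R_A/4$. It has probability at least $cN$, and on it $W=1$ and $|\cos\theta|\le1/3$. Thus $I_-\ge cN$, which gives the lower bound for small $\chi$. ∎

Equation (19) also determines the band edges. Let $\chi\to0$ with $R_A/\Delta$ bounded. Add the red side of the spectrum to the blue side, and view the result on the frequency scale $R_A$, relative to the weight $N$. For $\omega>0$, every limit of this folded spectrum lies between the two densities

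$$S_\pm(\omega)=\frac1{2\sqrt{2\pi}\,\Delta}\int_{R(\varphi)<\omega}\frac{d\varphi}{2\pi}\,\frac{(\omega\pm y)^2}{\omega y}\,e^{-y^2/2\Delta^2},\qquad y=\sqrt{\omega^2-R(\varphi)^2}.\tag{21}$$

These follow by integrating out $\xi$ in $I_\pm$. Both vanish for $0<\omega<R_-$.

Near the inner edge, $y^2\simeq\omega^2-R_-^2-\alpha R_A^2(\varphi-\pi)^2$. Near the outer edge, $y^2\simeq\omega^2-R_+^2+\alpha R_A^2\varphi^2$. Integration over $\varphi$ gives the same leading behavior for $S_+$ and $S_-$:

$$S_\pm(R_-+0)=\frac{1-\alpha}{4\sqrt{2\pi\alpha}\,\Delta},\qquad S_\pm(\omega\to R_+)\simeq\frac{1+\alpha}{4\pi\sqrt{2\pi\alpha}\,\Delta}\ln\frac{R_A}{|\omega-R_+|}.\tag{22}$$

In this limit the inner edge is a step and the outer edge is a logarithmic peak. They are the van Hove singularities at the minimum and the saddle point of $E(\varphi,\xi)$. Temperature changes their heights, but they stay at the bare frequencies $R_\pm$. At weak drive, by contrast, the edges are shifted and blurred [6].

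### C. Optimality of the $T^{1/4}$ law

**Result 3.** *Fix $\eta$, $\omega_c$, $\Gamma$ and $\alpha$. Let $T\to\infty$ along any sequence, with $R_A$ depending on $T$ in any way. The two conditions*

$$\liminf\bar n>0\qquad\text{and}\qquad\mu(\mathcal D)/\mu(\mathcal B)\to0$$

*hold together if and only if $R_A/T^{1/4}\to\infty$.*

*Proof.* Put $\rho=R_A^2/\Delta_1$. By Eq. (7), $\rho$ is asymptotically proportional to $R_A^2/T^{1/2}$, and the ratios $\Delta_j/\Delta$ tend to positive constants. Passing to subsequences, it suffices to treat three cases. We use repeatedly that $\dot\xi(t)$ is independent of the pair $\xi(t),\ddot\xi(t)$.

**(a) If $\rho\to0$, the fluorescence is extinguished.** The time average of the last line of Eq. (3) gives $2\Gamma\bar n=\overline{R\langle\sigma_y\rangle}$.

Let $g=\xi/(\xi^2+\Delta_1)$ and $g'=dg/d\xi$. The time derivative of $\langle g\sigma_x\rangle$ averages to zero. Hence, at fixed $\varphi$,

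$$\overline{\langle\sigma_y\rangle}=\overline{\big\langle(1-\xi g)\sigma_y+g'\dot\xi\sigma_x-gQ\sigma_y-\gamma g\sigma_x\big\rangle}.$$

Each of $(1-\xi g)/\Delta_1$, $|g'|$ and $g^2$ is at most $(\xi^2+\Delta_1)^{-1}$. The mean of this quantity is $\Lambda\le\sqrt{\pi/2}\,/(\Delta\sqrt{\Delta_1})$. Consequently,

$$2\Gamma\bar n\le R_+\big[2\Delta_1\Lambda+(q+\gamma)\sqrt\Lambda\,\big]=O(\sqrt\rho)\to0 .$$

**(b) If $\rho$ tends to a positive constant, the windows are not dark.** Use Eq. (13) with the linear sweep $\xi_0(r)=\xi(t)+\dot\xi(t)r$. Introduce

$$a=R/R_A,\qquad x=\xi(t)/R_A,\qquad v=\dot\xi(t)/R_A^2 .$$

The event $\mathcal E=\{|x|\le1,\ 1\le v\le2\}$ has probability at least a positive multiple of $N$.

Given $\xi(t)$ and $\dot\xi(t)$, Gaussian regression bounds the mean square of $\ddot\xi$ at any time by $\Delta_2^2(1+\xi^2/\Delta^2+\dot\xi^2/\Delta_1^2)$. On $\mathcal E$, the root mean square of $\xi(t+r)-\xi_0(r)$ is therefore $O(\Delta_2r^2)$. The right side of Eq. (13) then has conditional root mean square

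$$O\big(\Delta_2/R_A^3+R_A^{-1/2}\big)\to0 .$$

After time is rescaled by $R_A$, the matrix $A$ depends only on $W$ and $(a,x,v)$. We claim that no unit vector $\psi\in\mathbb C^2$ is annihilated by $A$ for all filters supported in $\mathcal D$.

To see this, let $Z_\pm(\omega)$ and $Z_3(\omega)$ be the Fourier transforms, as distributions, of $\sigma_\pm^0(s,0)\psi$ and $\sigma_z^0(s,0)\psi$. The Bloch equations for the sweep become

$$vZ_-'=i(\omega-x)Z_-+\tfrac{ia}2Z_3,\qquad vZ_+'=-i(\omega+x)Z_++\tfrac{ia}2Z_3,\qquad\omega Z_3=a(Z_+-Z_-).$$

If the claim failed, $Z_-$ would vanish inside both windows. So would $Z_3$, by the first equation, and $Z_+$, by the third. On each half-line the pair $(Z_-,Z_+)$ solves a regular linear differential equation, so it would vanish for all $\omega\ne0$.

The bounded function $\sigma_z^0(s,0)\psi$ would then have its spectrum at $\omega=0$ and would be constant. But its derivative is $a\sigma_y^0(s,0)\psi$, whose norm is $a>0$. This contradiction proves the claim.

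The set of $(a,x,v,\psi)$ allowed on $\mathcal E$ is compact, and $A$ is continuous in $(a,x,v)$. Hence there are finitely many filters supported in $\mathcal D$, normalized by $\sum_k|\hat w_k|^2\le1$, such that $\sum_kA_k^\dagger A_k\ge\lambda>0$ throughout $\mathcal E$. This matrix inequality holds in every state. Equation (4) now gives

$$\mu(\mathcal D)\ge\mathbb P(\mathcal E)\big(\sqrt\lambda-o(1)\big)^2 .$$

Since $\chi$ is bounded, Eq. (20) implies $\liminf\mu(\mathcal D)/\mu(\mathcal B)>0$.

**(c) If $\rho\to\infty$, both conditions hold.** Now $\chi\to0$, so the second condition follows from Result 2. If $N$ stays away from zero, the first follows from $\bar n\ge\mu(\mathcal B)\ge cN$. It remains to treat $N\to0$.

Let $\nu=\dot\theta/E=-R\dot\xi/E^3$ and $\tilde\tau=\tau_3-\nu\sigma_y$, where $\theta$ now follows $\xi(t)$. For each realization, Eq. (3) gives

$$\begin{aligned}
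\partial_t\langle\tau_3\rangle&=\big\langle\dot\theta\tau_1-\sin\theta\,(Q\sigma_y+\gamma\sigma_x)-2\Gamma n\cos\theta\big\rangle,\\
\partial_t\langle\sigma_y\rangle&=\langle E\tau_1+Q\sigma_x-\gamma\sigma_y\rangle .
\end{aligned}$$

The $\tau_1$ terms cancel in $\tilde\tau$, so

$$\begin{aligned}
|\partial_t\langle\tilde\tau\rangle|&\le2\Gamma\langle n\rangle+(q+\gamma)(\sin\theta+|\nu|)+|\dot\nu|,\\
|\langle\tilde\tau\rangle+\cos\theta|&\le2\langle n\rangle+\sin\theta+|\nu| .
\end{aligned}\tag{23}$$

The terms without $\langle n\rangle$ are negligible. Indeed, $\mathbb E\sin^2\theta\le CN\to0$ and $\mathbb E\nu^2\le CN/\rho^2\to0$. To treat $\dot\nu$, put $z=\dot\xi/\Delta_1$ and use

$$|\dot\nu|\le\frac{R|\ddot\xi|}{E^3}+\frac{3R\dot\xi^2}{E^4},\qquad\mathbb E\big[|\ddot\xi|\,\big|\,\xi\big]\le\Delta_2\Big(1+\frac{|\xi|}\Delta\Big).$$

Integrating over $\xi$, whose density is at most $1/(\sqrt{2\pi}\Delta)$, gives

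$$\mathbb E|z\dot\nu|\le C\Big(\frac{\Delta_2}{\Delta R_A}+\frac{\Delta_2}{\Delta^2}+\frac{\Delta_1}{\Delta\rho}\Big)\to0 .$$

The time derivative of $z\langle\tilde\tau\rangle$ averages to zero, so $\overline{\dot z\langle\tilde\tau\rangle}=-\overline{z\,\partial_t\langle\tilde\tau\rangle}$. Because $\mathbb E[\ddot\xi\,|\,\xi]=-\Delta_1^2\xi/\Delta^2$ and $R_A/\Delta\to0$,

$$-\mathbb E[\dot z\cos\theta]=\sqrt{2/\pi}\,\Delta_1/\Delta+o(1).$$

Combining this with Eq. (23), the Cauchy–Schwarz inequality and $\langle n\rangle^2\le\langle n\rangle$, we obtain

$$\sqrt{\frac2\pi}\,\frac{\Delta_1}\Delta\le2\Big(\frac{\Delta_2}{\Delta_1}+\Gamma\Big)\sqrt{\bar n}+o(1).$$

Thus $\liminf\bar n>0$. ∎

## V. Summary and conclusions

We have bounded the stationary fluorescence of a doubly dressed QD directly from the exciton-phonon Hamiltonian, at any coupling and temperature. The 30 K limit found in Ref. [6] belongs to the drive chosen there. With a stronger drive, the same dot provably keeps its dark windows at 77 K and at 300 K. At high temperature the necessary and sufficient condition is $R_A\gg T^{1/4}$, so the laser intensity need only grow faster than $T^{1/2}$.

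These results have three limitations:

- The Rabi frequencies in the table are about 300 to 500 times those of Ref. [6]. They are sufficient values and have not been optimized. We do not claim a higher operating temperature at the original drive.
- The $T^{1/4}$ law is asymptotic. For this dot, $\Delta$ and $\sqrt{\Delta_1}$ are still comparable at room temperature. When $R_A\ll\Delta$, the bands carry only a fraction of order $R_A/\Delta$ of the light.
- Like Ref. [6], the model omits higher dot levels, optical phonons, laser heating and quadratic phonon coupling [19]. These can set a lower ceiling in a real device.

Within these limits, linear coupling to acoustic phonons places no upper bound on the temperature at which double dressing can select frequencies.
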